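\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator\cn{\mathfrak c}
\begin{document}

\title[The square of the content of a Gaussian polynomial]
{The square of the content of a Gaussian polynomial is locally principal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13B25, 13A15}
\keywords{content, Gaussian polynomial, invertible ideal, locally principal,
reduced ring}

\begin{abstract}
Loper and Roitman proved that a nonzero Gaussian polynomial over an integral
domain has invertible content. We give a short proof that uses only linear
algebra over a residue field and Nakayama's lemma. It shows that, over any
commutative ring, the square of the content of a Gaussian polynomial is
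locally principal.
\end{abstract}

\maketitle

All rings in this note are commutative with unity. For a polynomial $f$ over
a ring $R$, we write $\cn(f)$ for its {\em content}, the ideal that its
coefficients generate. One always has $\cn(fg)\subseteq\cn(f)\cn(g)$, and $f$
is {\em Gaussian} when this is an equality for every $g\in R[X]$. An ideal $I$
is {\em locally principal} if $IR_M$ is principal (possibly zero) for every
maximal ideal $M$. For a nonzero finitely generated ideal of a domain, this is
the same as being invertible.

Polynomials with locally principal content are Gaussian (see \cite{AK}).
Whether the converse holds over a domain is a question that goes back to
Kaplansky and Tsang \cite{T}. Glaz and Vasconcelos \cite{GV} answered it for
certain integrally closed domains, and Heinzer and Huneke \cite{HH} for locally
Noetherian domains. Loper and Roitman \cite{LR} then proved the converse for
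every ring that is locally a domain. Their proof bounds the number of
generators of the powers of $\cn(f)$, applies the Eakin--Sathaye theory of
prestable ideals \cite{EaS} to obtain invertibility in the integral closure,
and descends by means of symmetric functions. Lucas extended the result to
contents with zero annihilator \cite{L1} and to reduced rings \cite{L2}. (We
rely on the abstract of \cite{L1} and on \cite{EpS} for these two statements,
and have not compared Lucas's proofs with ours.)

Our aim is to prove the Loper--Roitman theorem directly from the definition.
Let $f$ be Gaussian, with content $I$. Multiplying $f$ by one suitable
polynomial shows that every linear map $\lambda$ from $I^2$ to a residue field
satisfies $\lambda(a^2)\lambda(b^2)=\lambda(ab)^2$ (Lemma \ref{identity}).
This forces $I^2$ to be locally generated by one square (Lemma \ref{square}),
and it remains only to cancel (Theorem \ref{main}). We need no higher powers
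of $I$, no integral extensions, no Noetherian hypothesis and no form of the
Dedekind--Mertens lemma.

Two earlier ideas lie behind the argument. The first is due to Tsang \cite{T},
who multiplied explicit linear polynomials to show that in a quasilocal ring
over which {\em all} polynomials are Gaussian, $(a,b)^2$ equals $(a^2)$ or
$(b^2)$; see also \cite[Section 4]{EpS}. Lemma \ref{square} is the analogue for
a single Gaussian polynomial of any degree. The second is due to Heinzer and
Huneke \cite{HH}, who pass to a zero-dimensional Gorenstein quotient of $R$,
test $f$ against the polynomials that annihilate it there, and use duality; see
also \cite[Theorem 3.5]{EpS}. Here a linear functional on $I^2$, which is
available over any ring, takes the place of that quotient.

We use the following notation. Let $M$ be a maximal ideal of $R$, let $k=R/M$,
and let $\overline P$ be the image in $k[X]$ of $P\in R[X]$. If $N$ is an ideal
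and $\lambda\colon N\to k$ is $R$-linear, we apply $\lambda$ to polynomials
$h\in N[X]$ coefficient by coefficient. Then
$\lambda(Ph)=\overline P\,\lambda(h)$ for all $P\in R[X]$, and $\lambda(h)=0$
iff $\lambda$ vanishes on $\cn(h)$.

\begin{lemma}\label{identity}
Let $R$ be any ring, let $f\in R[X]$ be Gaussian, and let $I=\cn(f)$. If $M$ is
a maximal ideal and $\lambda\colon I^2\to k=R/M$ is $R$-linear, then
$$
\lambda(a^2)\lambda(b^2)=\lambda(ab)^2\qquad\text{for all }a,b\in I.
$$
\end{lemma}

\begin{proof}
Choose $P,Q\in R[X]$ with $\overline P=\lambda(af)$ and
$\overline Q=\lambda(bf)$, and set
$$
g=aQ-bP.
$$
Then $\lambda(fg)=\overline Q\,\overline P-\overline P\,\overline Q=0$. So
$\lambda$ vanishes on $\cn(fg)$, which equals $I\cn(g)$ because $f$ is
Gaussian. In particular $\lambda(ag)=\lambda(bg)=0$, that is,
$$
\lambda(a^2)\,\overline Q=\lambda(ab)\,\overline P,\qquad
\lambda(ab)\,\overline Q=\lambda(b^2)\,\overline P.
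$$
Eliminating $\overline Q$ gives
$\bigl(\lambda(a^2)\lambda(b^2)-\lambda(ab)^2\bigr)\overline P=0$, which proves
the identity if $\overline P\ne0$. If $\overline P=0$, then $\lambda$ vanishes
on $\cn(af)=aI$, and both sides of the identity are zero.
\end{proof}

\begin{lemma}\label{square}
Let $R$ be any ring, let $f\in R[X]$ be Gaussian, and let $I=\cn(f)$. For each
maximal ideal $M$ there is an element $a\in I$ such that $I^2R_M=a^2R_M$.
\end{lemma}

\begin{proof}
Consider the vector space $V=I^2/MI^2$ over $k=R/M$, and write $[x]$ for the
class of $x\in I^2$. Lemma \ref{identity} applies to every linear functional on
$V$. Thus, for $a,b\in I$, each functional that vanishes at $[a^2]$ vanishes at
$[ab]$, so $[ab]$ is a scalar multiple of $[a^2]$. Hence $V$ is spanned by the
classes of squares of elements of $I$.

Suppose that two such classes $[a^2]$ and $[b^2]$ are linearly independent.
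Then $[ab]=0$, since it is a multiple of each of them. A functional taking the
value $1$ at both $[a^2]$ and $[b^2]$ now contradicts Lemma \ref{identity}.
Therefore a single class $[a^2]$ spans $V$. As $I^2$ is finitely generated,
Nakayama's lemma gives $I^2R_M=a^2R_M$.
\end{proof}

A ring that is locally a domain is reduced, so the next theorem contains
\cite[Theorem 4]{LR}. We include a proof of the classical implication
$[\Longleftarrow]$, which is valid over every ring.

\begin{theorem}\label{main}
Let $R$ be a reduced ring, for instance a ring that is locally a domain, and
let $f\in R[X]$. Then $f$ is Gaussian iff $\cn(f)$ is locally principal. In
particular, a nonzero polynomial over an integral domain is Gaussian iff its
content is invertible.
\end{theorem}

\begin{proof}
Put $I=\cn(f)$.

$[\implies]$

Let $M$ be a maximal ideal, and take $a\in I$ as in Lemma \ref{square}. Given
$b\in IR_M$, write $ab=ra^2$ with $r\in R_M$. The element $d=b-ra$ of $IR_M$
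satisfies $da=0$, so
\begin{equation}\label{kill}
dI^2R_M=da^2R_M=0.
\end{equation}
In particular $d^3=0$. Since $R_M$ is reduced, $d=0$, that is, $b=ra$. Thus
$IR_M=aR_M$.

$[\Longleftarrow]$

Let $g\in R[X]$ and $J=\cn(g)$, and suppose that $\cn(fg)\ne IJ$. The nonzero
finitely generated module $IJ/\cn(fg)$ maps onto $k=R/M$ for some maximal ideal
$M$. This gives a nonzero $R$-linear map $\lambda\colon IJ\to k$ with
$\lambda(fg)=0$. Since $IR_M$ is principal, $I/MI$ has dimension at most one
over $k$. So $I=Ra+MI$ for some $a\in I$, and $f\equiv aP$ modulo $MI[X]$ for
some $P\in R[X]$. As $\lambda$ vanishes on $MIJ$, we have
$$
0=\lambda(fg)=\overline P\,\lambda(ag)
$$
in the domain $k[X]$. If $\overline P=0$, then $I=MI$, so $IJ=MIJ$ and
$\lambda=0$. If $\lambda(ag)=0$, then $\lambda$ vanishes on $aJ+MIJ=IJ$. Either
way we have a contradiction.
\end{proof}

The same argument yields a little more. Part (1) below recovers the result of
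\cite{L1}, and part (2) was obtained in \cite{HH} for regular polynomials over
locally Noetherian rings.

\begin{cor}\label{conseq}
Let $R$ be a ring and let $f\in R[X]$ be nonzero.
\begin{enumerate}
\item
If $f$ is Gaussian and $\cn(f)$ has zero annihilator, then $\cn(f)$ is locally
principal.
\item
Assume that $R$ is reduced or that $\cn(f)$ has zero annihilator. If
$\cn(fg)=\cn(f)\cn(g)$ for all $g$ of degree at most $\deg f$, then $f$ is
Gaussian.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Since $I=\cn(f)$ is finitely generated, $IR_M$ has zero annihilator in
$R_M$, and hence so does its square. Thus \eqref{kill} again gives $d=0$.

(2) The Gaussian property was used only for the polynomial $g=aQ-bP$ of Lemma
\ref{identity}, and $P,Q$ can be chosen of degree at most $\deg f$. So $\cn(f)$
is locally principal, and therefore $f$ is Gaussian.
\end{proof}

\begin{example}[cf. \cite{LR}]
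Over a general ring, the square in Lemma \ref{square} cannot be omitted. Let
$k$ be a field, $R=k[s,t]/(s,t)^2$ and $f=s+tX$. The content $(s,t)$ of $f$ is
the maximal ideal of $R$, and it is not principal. If $\cn(g)\subseteq(s,t)$,
then $\cn(fg)=\cn(f)\cn(g)=0$. Otherwise $\cn(g)=R$, so $g$ is Gaussian, and
again $\cn(fg)=\cn(f)\cn(g)$. Hence $f$ is Gaussian.
\qed
\end{example}

\begin{example}
The converse of Lemma \ref{square} fails. Over $R=k[s,t]/(st,\,s^2-t^2)$, take
$f=s+tX$ and $g=sX-t$. Then $\cn(f)^2=(s^2)$ is principal, but $fg=0$ while
$\cn(f)\cn(g)=(s^2)\ne0$.
\qed
\end{example}

We close with a remark on the number of indeterminates. The proofs of Lemmas
\ref{identity} and \ref{square} and of Theorem \ref{main} remain valid word for
word when $X$ denotes any set of indeterminates. Thus, over a reduced ring, a
polynomial in several indeterminates is Gaussian iff its content is locally
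principal, as conjectured at the end of \cite{LR}. For earlier results in
several indeterminates over locally Noetherian rings, see \cite{EpS}.

\end{document}
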